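\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbf E}
\newcommand{\CC}{\mathbf C}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\GG}{\mathcal G}
\newcommand{\y}{\mathbf y}
\newcommand{\ov}{\overline}
\newcommand{\rSh}{\mathsf{rSh}}
\newcommand{\Sh}{\mathsf{Sh}}
\newcommand{\PSh}{\mathsf{PSh}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Tot}{\mathsf{Total}}
\newcommand{\Nat}{\mathrm{Nat}}

\begin{document}

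\title[Free cocompletions of join restriction categories]{Free cocompletions of join restriction categories: existence, recognition and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin proved that join restriction presheaves form the free cocompletion of a small join restriction category. We construct the free cocompletion of any locally small restriction category, relative to a prescribed system of joins and under any class of colimits. The universal property holds for targets without joins and for transformations that are not total. We then prove a converse: a cocomplete join restriction category is free exactly when it is generated by its \emph{locally tiny} objects. In a free cocompletion these are the objects glued from retracts of representables. It follows that two join restriction categories have equivalent free cocompletions exactly when they become equivalent after splitting idempotents and gluing atlases.
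\end{abstract}

\maketitle

\section{Introduction}

Categories named $\X,\Y,\Z,\E$ are locally small but need not be small. In a restriction category, $\OO(A)$ is the meet-semilattice of restriction idempotents on $A$. For $f\colon B\to A$ and $e\in\OO(A)$ we put $f^*e=\ov{ef}\in\OO(B)$.

\subsection*{Previous results}
A restriction category $\E$ is \emph{cocomplete} \cite{GL} if its restriction idempotents split, the category $\Tot(\E)$ of total maps is cocomplete, and the inclusion $\Tot(\E)\to\E$ preserves small colimits. The best results I know on free cocompletions are the following two.

\begin{itemize}
\item Garner and Lin \cite{GL} construct the free cocompletion of a locally small restriction category. Their construction takes no account of joins.
\item Lin \cite{Lin} (see also \cite{LinT}) proves that, for a \emph{small} join restriction category $\X$ and a cocomplete \emph{join} restriction category $\E$, the Yoneda embedding into join restriction presheaves induces an equivalence
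\[
\mathbf{jrCocomp}(\PSh_{jr}(\X),\E)\simeq\mathbf{jrCat}(\X,\E).
\]
The morphisms on both sides are total transformations. He obtains this by identifying $\PSh_{jr}(\X)$ with a category of partial maps of sheaves.
\end{itemize}

Lin's theorem does not apply to the standard examples of join restriction categories, such as spaces or schemes with partial maps, since these are large. Its smallness hypothesis cannot simply be deleted (Example~\ref{ex:large}). Nor does it apply to categories with only finite joins, such as partial recursive functions. Neither result says which categories are free cocompletions, or how much of $\X$ the cocompletion determines. Arkor and McDermott \cite{AM} have recently developed cocompletions and recognition theorems in virtual equipments, and list restriction categories as a future application. For pseudogroups there is a Morita theory due to Lawson and Resende \cite{LR}.

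\subsection*{Existence}
A family $(e_i)$ in $\OO(A)$ with all $e_i\le e$ is \emph{effective for $e$} if the following holds. Whenever $q_i\colon A\to B$ satisfy $q_ie_i=q_i$ and $q_ie_j=q_je_i$, there is a unique $q\colon A\to B$ with $qe=q$ and $qe_i=q_i$.

A \emph{restriction site} $(\X,J)$ is a restriction category with a class $J$ of small effective families, called \emph{covers}, such that $(e)$ covers $e$, covers of covers are covers, and every $f^*$ takes covers of $e$ to covers of $f^*e$. A restriction functor on $\X$ \emph{respects $J$} if it takes covers to effective families.

A \emph{total diagram} is a small diagram of total maps. A \emph{total colimit} of it is a colimit in the whole restriction category whose coprojections are total. Let $\Phi$ be a class of small categories. A restriction category is \emph{$\Phi$-cocomplete} if restriction idempotents split and all total diagrams with shape in $\Phi$ have total colimits. A restriction functor is \emph{$\Phi$-cocontinuous} if it preserves these colimits. We omit $\Phi$ when it is the class of all small categories; this gives the notions of \cite{GL}.

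\begin{main}\label{A}
Let $(\X,J)$ be a locally small restriction site and $\Phi$ a class of small categories. There is a locally small $\Phi$-cocomplete restriction category $\PP_\Phi(\X,J)$ and a fully faithful restriction functor $\y\colon\X\to\PP_\Phi(\X,J)$ respecting $J$, with the following property. For every $\Phi$-cocomplete restriction category $\E$, the functor $H\mapsto H\y$ is an equivalence between
\begin{enumerate}
\item the $\Phi$-cocontinuous restriction functors $H\colon\PP_\Phi(\X,J)\to\E$ such that $H\y$ respects $J$, and
\item the restriction functors $\X\to\E$ that respect $J$.
\end{enumerate}
This holds whether the morphisms are the total natural transformations or all natural transformations. If $\Phi$ is the class of all small categories, the condition on $H\y$ is automatic.
\end{main}

An \emph{arity} $\kappa$ is one of the following classes of cardinals: $\{1\}$; $\{0,1\}$; the cardinals below a small infinite regular cardinal; all small cardinals (written $\kappa=\infty$). A \emph{$\kappa$-family} is a family whose index set has cardinality in $\kappa$. A \emph{$\kappa$-join restriction category} is a restriction category in which compatible $\kappa$-families have joins, with
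\begin{equation}\label{J}
\textstyle\ov{\bigvee_i f_i}=\bigvee_i\ov{f_i},\qquad(\bigvee_if_i)g=\bigvee_if_ig .
\end{equation}
A \emph{$\kappa$-join functor} is a restriction functor preserving these joins. Thus $\kappa=\{1\}$ is the setting of \cite{GL}, and $\kappa=\infty$ is that of \cite{Lin}.

\begin{main}\label{B}
Every locally small $\kappa$-join restriction category $\X$ has a free cocompletion. That is, there is a locally small cocomplete $\kappa$-join restriction category $\PP^\kappa\X$ and a fully faithful $\kappa$-join functor $\y\colon\X\to\PP^\kappa\X$ such that, for every cocomplete $\kappa$-join restriction category $\E$, composition with $\y$ is an equivalence from cocontinuous restriction functors $\PP^\kappa\X\to\E$ to $\kappa$-join functors $\X\to\E$. If $\X$ is small, then $\PP^\infty\X=\PSh_{jr}(\X)$.
\end{main}

Lin's theorem is the case where $\X$ is small and $\kappa=\infty$. His description by partial maps of sheaves is extended in Proposition~\ref{par}.

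\subsection*{Recognition and uniqueness}
Fix an arity $\kappa$, and let $\E$ be a cocomplete $\kappa$-join restriction category. A class of objects \emph{generates} $\E$ if its closure under total colimits and splittings of restriction idempotents is all of $\E$. Each $\OO(A)$ is a small site whose covers are the $\kappa$-joins. Call $A$ \emph{locally tiny} if the functor
\[
\Gamma_A\colon\Tot(\E)\to\Sh(\OO(A)),\qquad \Gamma_A(B)(e)=\{f\colon A\to B\mid\ov f=e\},
\]
preserves small colimits.

\begin{main}\label{C}
Let $F\colon\X\to\E$ be a $\kappa$-join functor between $\kappa$-join restriction categories, with $\E$ cocomplete. Its cocontinuous extension $\PP^\kappa\X\to\E$ is an equivalence if and only if
\begin{enumerate}
\item $F$ is fully faithful,
\item every $FA$ is locally tiny, and
\item the objects $FA$ generate $\E$.
\end{enumerate}
If $\X$ is small, \textup{(3)} may be replaced by
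\begin{enumerate}
\item[\textup{(3$'$)}] a total map $h$ is invertible whenever all $\E(FA,h)$ are bijective.
\end{enumerate}
In particular, $\E$ is a free cocompletion if and only if its locally tiny objects generate it.
\end{main}

An object $B$ is a \emph{local retract} of a class of objects $\GG$ if $1_B=\bigvee_i s_ir_i$ for a $\kappa$-family of pairs $r_i\colon B\to A_i$, $s_i\colon A_i\to B$ with $A_i\in\GG$. Following Grandis \cite{Gr}, a \emph{$\kappa$-atlas} is a $\kappa$-family of objects $A_i$ with maps $\varphi_{ji}\colon A_i\to A_j$ such that
\[
\varphi_{ii}=1,\qquad\varphi_{kj}\varphi_{ji}\le\varphi_{ki},\qquad\varphi_{ij}\varphi_{ji}=\ov{\varphi_{ji}}.
\]
A \emph{gluing} of it is an object $M$ with maps $m_i\colon A_i\to M$ and $p_i\colon M\to A_i$ such that $p_jm_i=\varphi_{ji}$ and $\bigvee_im_ip_i=1$.

\begin{main}\label{D}
For $P\in\PP^\kappa\X$ the following are equivalent:
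\begin{enumerate}
\item $P$ is locally tiny;
\item $P$ is a local retract of representables;
\item $P$ is a gluing of a $\kappa$-atlas of retracts of representables;
\item $P$ is absolute: all $\kappa$-join functors preserve realisations of $P$, in the sense of Definition~\ref{real}.
\end{enumerate}
Let $\QQ^\kappa\X$ be the full subcategory of these objects. Then $\X\to\QQ^\kappa\X$ is an equivalence if and only if all idempotents of $\X$ split and all $\kappa$-atlases in $\X$ have gluings.
\end{main}

\begin{main}\label{Mor}
For $\kappa$-join restriction categories $\X$ and $\Y$ the following are equivalent:
\begin{enumerate}
\item $\PP^\kappa\X\simeq\PP^\kappa\Y$ as restriction categories;
\item $\QQ^\kappa\X\simeq\QQ^\kappa\Y$ as restriction categories;
\item there are fully faithful restriction functors $\X\to\Z\leftarrow\Y$ into a $\kappa$-join restriction category $\Z$, each object of which is a local retract of the image of $\X$ and also of the image of $\Y$.
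\end{enumerate}
\end{main}

To my knowledge, Theorems~\ref{A} and~\ref{B} are new beyond the cases in \cite{GL,Lin}, and Theorems~\ref{C}--\ref{Mor} are new even for small $\X$ and $\kappa=\infty$.

\subsection*{Sources of ideas}
The statements are modelled on ordinary and enriched category theory: Kelly's construction of cocompletions as closures of the representables \cite{Ke}, Bunge's recognition theorem \cite{Bu}, and Street's theorem on absolute colimits \cite{St}. Arities and small sheaves on large sites appear in Shulman \cite{Sh}. Cockett and Garner \cite{CG} proposed treating sheaves and manifolds as free cocompletions under weighted restriction colimits. Such colimits, with gluings as an example, are studied in Lin's thesis \cite{LinT}; our realisations are a form of them. Theorem~\ref{Mor}(3) is an analogue of the joint enlargements of semigroup theory, cf.\ \cite{LR}. Our method is to compute on the small sites $\OO(A)$ one object at a time. This is the familiar passage from a gros topos to its petit toposes; see \cite{NZ} for a recent treatment.

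\section{Preliminaries}

Smallness refers to a fixed Grothendieck universe, and large categories live in a larger one. Presheaves take small values. Nothing in this section uses local smallness.

A restriction category \cite{CL} assigns to each $f\colon A\to B$ a map $\ov f\colon A\to A$ such that
\[
f\ov f=f,\qquad\ov f\,\ov g=\ov g\,\ov f,\qquad\ov{g\ov f}=\ov g\,\ov f,\qquad\ov hf=f\,\ov{hf}.
\]
A map is \emph{total} if $\ov f=1$. We write $f\le g$ if $f=g\ov f$, and call $f,g$ \emph{compatible} if $f\ov g=g\ov f$, or equivalently $f\ov g\le g$. We use the following standard consequences of the axioms freely.

\begin{itemize}
\item We have $\ov{\ov hf}=\ov{hf}$, and monomorphisms are total.
\item Composition is monotone, and maps with a common upper bound are compatible.
\item If $f\le g$ and $\ov f=\ov g$, then $f=g$. The maps below $1_A$ form $\OO(A)$.
\item The map $f^*$ preserves binary meets, $(fg)^*=g^*f^*$, and $ef=f(f^*e)$. For $d,e\in\OO(A)$ we have $d^*e=de$.
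\end{itemize}

In a $\kappa$-join restriction category postcomposition also preserves joins \cite{Guo}. Indeed, if $f=\bigvee f_i$, then $\bigvee gf_i\le gf$ and $\ov{gf}=\ov f\,\ov{gf}=\bigvee\ov{f_i}\,\ov{gf}=\bigvee\ov{gf_i}$.

\begin{lem}\label{total}
If the maps $u_k$ are jointly epic and $\ov{hu_k}=\ov{u_k}$ for all $k$, then $h$ is total.
\end{lem}

\begin{proof}
We have $\ov hu_k=u_k\ov{hu_k}=u_k$ for all $k$.
\end{proof}

So a total colimit in $\E$ is the same as a colimit in $\Tot(\E)$ that is preserved by the inclusion into $\E$.

An \emph{open subobject} of $A$ is a splitting of some $e\in\OO(A)$. A class of objects is \emph{$\Phi$-closed} if it is closed under isomorphisms, open subobjects, and total colimits with shape in $\Phi$. It is \emph{closed} if this holds for all small shapes. We write $\langle\GG\rangle$ for the least closed class containing $\GG$.

\begin{lem}\label{retract}
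In a cocomplete restriction category, closed classes are closed under all retracts.
\end{lem}

\begin{proof}
Let $\sigma\colon U\to A$ and $\rho\colon A\to U$ satisfy $\rho\sigma=1$. Split $\ov\rho=nq$ with $qn=1_V$. Then $\rho n$ is total. Since $(\rho n)(q\sigma)=1$, the map $q\sigma$ is total too. Hence $\rho n\colon V\to U$ is a total coequaliser of the total maps $1_V$ and $q\sigma\rho n$.
\end{proof}

Let $(e_i)$ be a small family below $e\in\OO(A)$, and let $U,U_i,U_{ij}$ split $e,e_i,e_ie_j$. The inclusions $U_i\leftarrow U_{ij}\to U_j$ form a total diagram, the \emph{\v Cech diagram}, which has a cocone of inclusions into $U$.

\begin{lem}\label{cech}
The family $(e_i)$ is effective for $e$ if and only if this cocone is a total colimit. Hence cocontinuous restriction functors between cocomplete restriction categories preserve small effective families.
\end{lem}

\begin{proof}
Maps $U\to B$ correspond to maps $q\colon A\to B$ with $qe=q$, and likewise for $U_i$ and $U_{ij}$. Restriction to $U_i$ corresponds to $q\mapsto qe_i$. Under this correspondence the two conditions are the same. Restriction functors preserve splittings, and hence \v Cech cocones.
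\end{proof}

We use one standard fact about sheaves on a small category with a pretopology \cite[Chapter III]{MM}. Sheafification exists, and a map from a presheaf to a sheaf is a sheafification if and only if it is locally surjective and locally injective.

\section{Restriction sheaves}

Fix a restriction site $(\X,J)$. The covers form a pretopology on each small poset $\OO(A)$; stability under meets holds because $d^*e=de$.

A \emph{restriction presheaf} is a presheaf $P$ on $\X$ with elements $\ov x\in\OO(A)$, for $x\in PA$, such that
\[
x\ov x=x,\qquad\ov{xf}=f^*\ov x .
\]
This is an equivalent form of the definition in \cite{GL}. We recall some elementary facts from that paper, none of which depends on size. Restriction presheaves and \emph{all} natural transformations form a restriction category, with $\ov\alpha(x)=x\,\ov{\alpha(x)}$. A map $\alpha$ is total if and only if $\ov{\alpha(x)}=\ov x$ for all $x$. The Yoneda embedding $\y$ is a fully faithful restriction functor, and the map $\hat x\colon\y A\to P$ corresponding to $x\in PA$ has restriction $\y\ov x$.

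For any presheaf $Q$ and any restriction presheaf $P$, define presheaves on $\OO(A)$ by
\[
Q^A(e)=\{q\in QA\mid qe=q\},\qquad P_A(e)=\{x\in PA\mid\ov x=e\}.
\]
In both, restriction to $d\le e$ is the action of $d$. Say that $Q$ \emph{has descent} if every $Q^A$ is a sheaf. Representables have descent because covers are effective. A restriction functor $F\colon\X\to\E$ respects $J$ exactly when every $\E(F-,B)$ has descent.

A \emph{restriction sheaf} is a restriction presheaf with descent. These form a restriction category $\rSh(\X)$, which need not be locally small.

\begin{lem}\label{local}
A restriction presheaf $P$ has descent if and only if every $P_A$ is a sheaf.
\end{lem}

\begin{proof}
Let $(e_i)$ cover $e\in\OO(A)$. We first show:
\begin{quote}
$(*)$ If $d_i\le e_i$ and $d_ie_j=d_je_i$, there is a unique $d\le e$ with $de_i=d_i$.
\end{quote}
Effectivity gives a unique map $d\colon A\to A$ with $de=d$ and $de_i=d_i$. The map $\ov d$ satisfies the same equations, so $d\in\OO(A)$. This proves $(*)$.

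Suppose $P$ has descent. A matching family $x_i\in P_A(e_i)$ has a unique amalgamation $x\in P^A(e)$. Since $\ov x\le e$ and $\ov xe_i=e_i$, statement $(*)$ gives $\ov x=e$. So $P_A$ is a sheaf.

Conversely, suppose $P_A$ is a sheaf and $q_i\in P^A(e_i)$ is a matching family. Apply $(*)$ to $d_i=\ov{q_i}$ to obtain $d$. Then $(d_i)$ covers $d$. Since $q_id_j=q_ie_j$, the $q_i\in P_A(d_i)$ form a matching family. By $(*)$, any amalgamation in $P^A(e)$ has restriction $d$. If $\ov q=d$, then $qe_i=qd_i$. So the amalgamations in $P^A(e)$ are exactly those in $P_A(d)$, and there is exactly one.
\end{proof}

In the next lemma $Q$ need not be a restriction presheaf. This matters because $\E(F-,B)$ usually is not one.

\begin{lem}\label{sheafify}
For each restriction presheaf $P$ there is a restriction sheaf $aP$ and a total map $\eta\colon P\to aP$ such that each $P_A\to(aP)_A$ is a sheafification. Every natural transformation from $P$ to a presheaf $Q$ with descent extends uniquely along $\eta$.
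\end{lem}

\begin{proof}
Let $P_A\to S_A$ be the sheafification on $\OO(A)$. For $f\colon B\to A$, the presheaf $e\mapsto S_B(f^*e)$ is a sheaf, because $f^*$ preserves covers and binary meets. The maps $P_A(e)\to P_B(f^*e)$ given by $x\mapsto xf$ are natural in $e$, because $df=f(f^*d)$. They therefore extend uniquely to natural maps $S_A(e)\to S_B(f^*e)$, again written $x\mapsto xf$.

By uniqueness, $x1=x$ and $(xf)g=x(fg)$, and $d\in\OO(A)$ acts by the restriction maps $S_A(e)\to S_A(de)$. Put $(aP)(A)=\coprod_eS_A(e)$, with $\ov x=e$ for $x\in S_A(e)$. This is a restriction presheaf with $(aP)_A=S_A$, so it has descent by Lemma~\ref{local}. The maps $P_A\to S_A$ assemble to a total map $\eta$.

A natural transformation $P\to Q$ gives maps $P_A\to Q^A$, which extend uniquely to maps $\beta\colon S_A\to Q^A$. For $f\colon B\to A$, both $x\mapsto\beta(xf)$ and $x\mapsto\beta(x)f$ are maps from $S_A$ to the sheaf $e\mapsto Q^B(f^*e)$. They agree on $P_A$, so they are equal. Thus $\beta\colon aP\to Q$ is natural. Any extension restricts to maps $S_A\to Q^A$, so it equals $\beta$.
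\end{proof}

\begin{prop}\label{colim}
All idempotents split in $\rSh(\X)$, and $\rSh(\X)$ is cocomplete. Moreover:
\begin{enumerate}
\item if $Q$ has descent, then $\Nat(-,Q)$ takes total colimits in $\rSh(\X)$ to limits;
\item a cocone of total maps on a total diagram is a total colimit if and only if each functor $P\mapsto P_A$ takes it to a colimit in $\Sh(\OO(A))$.
\end{enumerate}
\end{prop}

\begin{proof}
The fixed points of an idempotent on $P$ form a restriction presheaf. It has descent because it is a retract of $P$.

Let $D$ be a total diagram and $C$ its pointwise colimit as a presheaf. Total maps preserve $x\mapsto\ov x$, so $C$ is a restriction presheaf and $C_A$ is the pointwise colimit of the $(D_k)_A$. If $Q$ has descent, Lemma~\ref{sheafify} gives
\[
\Nat(aC,Q)\cong\Nat(C,Q)\cong\lim\nolimits_k\Nat(D_k,Q).
\]
So $aC$ is a total colimit and (1) holds. Also $(aC)_A$ is the colimit of the $(D_k)_A$ in $\Sh(\OO(A))$. For any cocone of total maps with vertex $P$, the comparison $aC\to P$ is total. It is invertible exactly when every $(aC)_A\to P_A$ is. This proves (2).
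\end{proof}

\begin{defn}
$\PP_\Phi(\X,J)$ is the least $\Phi$-closed full subcategory of $\rSh(\X)$ containing the representables. We write $\PP(\X,J)$ when $\Phi$ is the class of all small categories.
\end{defn}

This category is $\Phi$-cocomplete by construction, and $\y$ respects $J$ by the Yoneda lemma. It is locally small, because the class of $P$ such that $\Nat(P,Q)$ is small for all $Q\in\rSh(\X)$ is closed and contains the representables.

\begin{lem}\label{small}
If $\X$ is small, then $\PP(\X,J)=\rSh(\X)$.
\end{lem}

\begin{proof}
Let $P\in\rSh(\X)$. Form the small category whose objects are pairs $(A,x)$ with $x\in PA$. Its maps $(B,z)\to(A,x)$ are the $f\colon B\to A$ with $xf=z$ and $\ov f=\ov z$, and the identity of $(A,x)$ is $\ov x$. Let $U_x\subseteq\y A$ be the open subobject consisting of the $g$ with $\ov xg=g$. Postcomposition makes the $U_x$ a total diagram, and the maps $g\mapsto xg$ form a cocone of total maps to $P$.

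A cocone with vertex $Q$ is a family $q_x\in QA$ such that $q_x\ov x=q_x$, and $q_xf=q_{xf}$ whenever $\ov f=\ov{xf}$. Replacing an arbitrary $f$ by $\ov xf$ shows that $q_xf=q_{xf}$ then holds for all $f$. So cocones are exactly natural transformations $P\to Q$, and $P$ is the total colimit.
\end{proof}

\section{The universal property}

\begin{defn}\label{real}
Let $F\colon\X\to\E$ be a restriction functor, and put $NB=\E(F-,B)$. An \emph{$F$-realisation} of $P\in\rSh(\X)$ is an object $C$ with a natural transformation $\lambda\colon P\to NC$ such that
\begin{enumerate}
\item[(a)] $h\mapsto Nh\circ\lambda$ is a bijection $\E(C,B)\to\Nat(P,NB)$ for every $B$;
\item[(b)] $\ov{\lambda(x)}=F\ov x$ for every element $x$ of $P$.
\end{enumerate}
A restriction functor $G$ on $\E$ \emph{preserves} it if $(GC,G\lambda)$ is a $GF$-realisation of $P$. In the setting of Theorem~\ref{D}, $P$ is \emph{absolute} if this holds for every $F$-realisation of $P$ and all composable $\kappa$-join functors $F,G$ between $\kappa$-join restriction categories.
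\end{defn}

By (a), realisations are unique up to isomorphism and the maps $\lambda(x)$ are jointly epic. Let $\mathcal R$ be the full subcategory of restriction sheaves that have an $F$-realisation. Choose one, $(LP,\lambda)$, for each $P\in\mathcal R$, taking $(FA,F)$ for $P=\y A$. The equation $L\alpha\circ\lambda(x)=\lambda(\alpha x)$ defines a functor $L\colon\mathcal R\to\E$ with $L\y=F$ and $L\hat x=\lambda(x)$. It is a restriction functor, because
\[
L\ov\alpha\circ\lambda(x)=\lambda(x\,\ov{\alpha x})=\lambda(x)\,F\ov{\alpha x}
=\lambda(x)\,\ov{L\alpha\circ\lambda(x)}=\ov{L\alpha}\circ\lambda(x).
\]

\begin{lem}\label{Rclosed}
If $\E$ is $\Phi$-cocomplete and $F$ respects $J$, then $\mathcal R$ is $\Phi$-closed in $\rSh(\X)$ and $L$ is $\Phi$-cocontinuous.
\end{lem}

\begin{proof}
Let $P\in\mathcal R$, let $\varepsilon\in\OO(P)$, and let $P'\subseteq P$ consist of the fixed points of $\varepsilon$. Split the restriction idempotent $L\varepsilon=mp$, with $pm=1_{C'}$. Put $\lambda'(x)=p\lambda(x)$ for $x$ in $P'$. Since $m$ is total and $m\lambda'(x)=\lambda(x)$, condition (b) holds. Condition (a) follows from the bijections
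\[
\E(C',B)\cong\{h\mid h\circ L\varepsilon=h\}\cong\{\alpha\colon P\to NB\mid\alpha\varepsilon=\alpha\}\cong\Nat(P',NB).
\]

Now let $D$ be a total diagram in $\mathcal R$ with shape in $\Phi$, and let $\iota_k\colon D_k\to P$ be its total colimit in $\rSh(\X)$. The total diagram $LD$ has a total colimit $c_k\colon LD_k\to C$. Each $NB$ has descent, so Proposition~\ref{colim}(1) gives natural bijections
\[
\E(C,B)\cong\lim\nolimits_k\E(LD_k,B)\cong\lim\nolimits_k\Nat(D_k,NB)\cong\Nat(P,NB).
\]
They are induced by a map $\lambda\colon P\to NC$ with $\lambda(\iota_kx)=c_k\lambda(x)$, so (a) holds.

Since $c_k$ and $\iota_k$ are total, (b) holds for elements of the form $\iota_kx$. Let $x\in PA$ be arbitrary. By Proposition~\ref{colim}(2) and local surjectivity, there is a cover $(e_i)$ of $\ov x$ such that each $xe_i$ has this form. Then $\ov{\lambda(x)}\le F\ov x$ and
\[
\ov{\lambda(x)}\,Fe_i=\ov{\lambda(xe_i)}=Fe_i=F\ov x\,Fe_i .
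\]
As $(Fe_i)$ is effective for $F\ov x$, we get $\ov{\lambda(x)}=F\ov x$. Thus $C$ realises $P$, and $L\iota_k$ is identified with $c_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $F$ respect $J$. By Lemma~\ref{Rclosed}, $L$ restricts to a $\Phi$-cocontinuous restriction functor on $\PP_\Phi(\X,J)$ with $L\y=F$. So $H\mapsto H\y$ is essentially surjective.

Let $H\colon\PP_\Phi(\X,J)\to\E$ be any restriction functor and $\theta\colon F\Rightarrow H\y$ any natural transformation. An extension $\tilde\theta\colon L\Rightarrow H$ of $\theta$ must satisfy
\[
\tilde\theta_P\circ\lambda(x)=H\hat x\circ\theta_A\qquad(x\in PA).
\]
The right side is natural in $x$, so by (a) this equation defines a unique $\tilde\theta_P$. Taking $x=1_A$ gives $\tilde\theta\y=\theta$. For $\alpha\colon P\to Q$, both $H\alpha\circ\tilde\theta_P$ and $\tilde\theta_Q\circ L\alpha$ have composite $H(\alpha\hat x)\circ\theta_A$ with $\lambda(x)$. So $\tilde\theta$ is natural. If $\theta$ is total, then
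\[
\ov{\tilde\theta_P\circ\lambda(x)}=\ov{H\y\ov x\circ\theta_A}=\ov{\theta_A\circ F\ov x}=F\ov x=\ov{\lambda(x)},
\]
so $\tilde\theta$ is total by Lemma~\ref{total}. Thus restriction along $\y$ is a bijection $\Nat(L,H)\to\Nat(F,H\y)$ that preserves and reflects totality.

To prove full faithfulness, it remains to show that every $H$ as in (1) is isomorphic to such an $L$. Take $F=H\y$ and $\theta=1$. The class of $P$ for which $\tilde\theta_P$ is invertible contains the representables. It is closed under retracts. It is also closed under total colimits with shape in $\Phi$, since $L$ and $H$ preserve them. Hence $\tilde\theta$ is invertible.

The last sentence of the theorem follows from Lemma~\ref{cech}, since $\y$ respects $J$.
\end{proof}

\section{Joins, and partial maps of sheaves}

Let $\X$ be a $\kappa$-join restriction category. Let $J_\kappa$ consist of the $\kappa$-families $(e_i)$ in the sets $\OO(A)$, each regarded as a cover of $\bigvee e_i$. Covers of covers are covers, since $\kappa$ is closed under $\kappa$-indexed sums. The maps $f^*$ preserve covers by \eqref{J}.

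Order and compatibility of elements of a restriction presheaf are defined as for maps. Say that $P$ \emph{has $\kappa$-joins} if compatible $\kappa$-families in each $PA$ have joins satisfying \eqref{J}. For $\kappa=\infty$ this is Lin's definition of a join restriction presheaf.

\begin{lem}\label{joins}
$(\X,J_\kappa)$ is a restriction site. Its restriction sheaves are exactly the restriction presheaves with $\kappa$-joins. In such a presheaf, $x\bigvee e_i=\bigvee xe_i$ for every $\kappa$-family of restriction idempotents.
\end{lem}

\begin{proof}
Suppose $P$ has $\kappa$-joins. Let $e=\bigvee e_i$ and let $q_i\in P^A(e_i)$ be a matching family. Then
\[
q_i\ov{q_j}=q_ie_j\ov{q_j}=q_je_i\ov{q_j}=q_je_i ,
\]
which is symmetric in $i$ and $j$. So $q=\bigvee q_i$ exists. It satisfies $qe=q$ and $qe_j=\bigvee_iq_je_i=q_j$. If $q'$ is another amalgamation, then $q\le q'$ and $\ov{q'}=\bigvee e_i\ov{q'}=\bigvee\ov{q_i}=\ov q$, so $q'=q$. Thus $P$ has descent. Taking $q_i=xe_i$ gives the stated formula. Taking $P$ representable shows that covers are effective, so we have a restriction site.

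Conversely, let $P$ have descent, so that each $P_A$ is a sheaf. A compatible $\kappa$-family $(x_i)$ is a matching family in $P_A$ for the cover $(\ov{x_i})$ of $e=\bigvee\ov{x_i}$. Its amalgamation $x$ is an upper bound with $\ov x=e$. For any upper bound $z$, the element $ze$ is also an amalgamation, so $x=ze\le z$. Finally, $xf$ has restriction $f^*e=\bigvee\ov{x_if}$ and satisfies $xf\,\ov{x_if}=x\ov{x_i}f=x_if$. So $xf$ is the amalgamation of the $x_if$, and hence their join.
\end{proof}

\begin{lem}\label{jfun}
Give $\X$ the covers $J_\kappa$, and let $\E$ be a $\kappa$-join restriction category.
\begin{enumerate}
\item $\rSh(\X)$ has $\kappa$-joins, computed pointwise. So does every full subcategory.
\item A restriction functor $F\colon\X\to\E$ respects $J_\kappa$ if and only if it is a $\kappa$-join functor.
\item In that case $L\colon\mathcal R\to\E$ is a $\kappa$-join functor.
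\end{enumerate}
\end{lem}

\begin{proof}
(1) This is as in \cite{Lin}. Since $(\alpha\ov\beta)(x)=\alpha(x)\ov{\beta(x)}$, order and compatibility are pointwise. The pointwise join of a compatible $\kappa$-family is natural by \eqref{J}, so it is the join. It is preserved by precomposition. Its restriction sends $x$ to $x\bigvee\ov{\alpha_ix}=\bigvee\ov{\alpha_i}(x)$.

(2) In $\E$, every $\kappa$-family $(d_i)$ of restriction idempotents is effective for its join, by Lemma~\ref{joins}. If it is effective for $d$, then $d$ and $\bigvee d_i$ both amalgamate the $d_i$, so they are equal. Hence $F$ respects $J_\kappa$ exactly when it preserves $\kappa$-joins of restriction idempotents. It then preserves all $\kappa$-joins, since the maps $\bigvee Ff_i\le F(\bigvee f_i)$ have the same restriction.

(3) If $z=\bigvee z_i$, then $\lambda(z)=\lambda(z)\bigvee F\ov{z_i}=\bigvee\lambda(z_i)$. Hence $L(\bigvee\alpha_i)$ and $\bigvee L\alpha_i$ have the same composite with every $\lambda(x)$.
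\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Put $\PP^\kappa\X=\PP(\X,J_\kappa)$, and apply Theorem~\ref{A} and Lemma~\ref{jfun}. The last assertion follows from Lemmas~\ref{small} and~\ref{joins}.
\end{proof}

By Lemma~\ref{jfun}(3), the same argument shows that $\PP_\Phi(\X,J_\kappa)$ is the free $\Phi$-cocomplete $\kappa$-join restriction category on $\X$, with respect to $\Phi$-cocontinuous $\kappa$-join functors.

We now extend Lin's description by sheaves. Let $(\X,J)$ be a restriction site in which restriction idempotents split. By \cite{CL}, $\X\cong\Par(\CC,\M)$, where $\CC=\Tot(\X)$ and $\M$ consists of the inclusions of open subobjects. A family of $\M$-maps into $A$ is a cover if the corresponding idempotents cover $1_A$. Let $\mathsf{sSh}(\CC)$ be the closure of the representables under small colimits in the category of sheaves for these covers. Let $\widehat\M$ be the class of maps whose pullback along each map from a representable is represented by an $\M$-map.

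\begin{prop}\label{par}
$\PP(\X,J)\simeq\Par(\mathsf{sSh}(\CC),\widehat\M)$ as restriction categories.
\end{prop}

\begin{proof}
Garner and Lin \cite{GL} prove, for small $\CC$, that restriction presheaves on $\Par(\CC,\M)$ are equivalent to $\Par(\PSh(\CC),\widehat\M)$. Their equivalence sends $P$ to $\dot P$, where $\dot P(A)=P_A(1)$. We apply it in the larger universe.

If $m\colon A_e\to A$ and $p\colon A\to A_e$ split $e$, then $x\mapsto xm$ is a bijection $P_A(e)\cong\dot P(A_e)$. So $P$ has small values exactly when $\dot P$ does. The maps $m^*$ and $p^*$ identify covers of $e$ with covers of $1_{A_e}$, and meets correspond to pullbacks. By Lemma~\ref{local}, $P$ is a restriction sheaf exactly when $\dot P$ is a sheaf. Since $\rSh(\X)$ is closed under open subobjects, we obtain $\rSh(\X)\simeq\Par(\Sh(\CC),\widehat\M)$.

It remains to show that the closure $\mathcal K$ of the representables under total colimits alone is closed under open subobjects. Consider the objects all of whose open subobjects lie in $\mathcal K$. They include the representables, since restriction idempotents split in $\X$. Let $\iota_k\colon D_k\to P$ be a total colimit of such objects, and let $e\in\OO(P)$. The $\iota_k^*e$ form a natural idempotent on $D$ that induces $e$ on $P$. Their splittings form a total diagram in $\mathcal K$. Since colimits commute with splittings of idempotents, its total colimit is the splitting of $e$. So the class considered is closed under total colimits, and hence contains $\mathcal K$.
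\end{proof}

\section{The recognition theorem}

Let $\E$ be a cocomplete $\kappa$-join restriction category. Each $\Gamma_A(B)$ is a sheaf, by Lemmas~\ref{local} and~\ref{joins}.

\begin{lem}\label{T}
An object $A$ is locally tiny if and only if the following hold for every total colimit $\iota_k\colon D_k\to C$.
\begin{enumerate}
\item[\textup{(T1)}] Every map $A\to C$ is a $\kappa$-join of maps that each factor through some $\iota_k$.
\item[\textup{(T2)}] If $g\colon A\to D_k$ and $g'\colon A\to D_l$ satisfy $\iota_kg=\iota_lg'$, then $\ov g=\bigvee e_i$ for a $\kappa$-family with $ge_i\sim g'e_i$.
\end{enumerate}
Here $\sim$ means equality in the set $\operatorname{colim}_k\E(A,D_k)$.
\end{lem}

\begin{proof}
The pointwise colimit of the presheaves $\Gamma_AD_k$, evaluated at $e$, consists of the classes in $\operatorname{colim}_k\E(A,D_k)$ with restriction $e$. Conditions (T1) and (T2) say that its map to $\Gamma_AC$ is locally surjective and locally injective.
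\end{proof}

\begin{lem}\label{reptiny}
Representables are locally tiny in $\PP^\kappa\X$.
\end{lem}

\begin{proof}
The functor $\y$ identifies the sites $\OO(A)$ and $\OO(\y A)$. The Yoneda lemma then gives $\Gamma_{\y A}(P)\cong P_A$, naturally in $P$. Apply Proposition~\ref{colim}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Conditions (1), (2), (3) and (3$'$) hold for $\y\colon\X\to\PP^\kappa\X$. They are invariant under equivalence of restriction categories, so they are necessary.

Assume (1) and (2). We may suppose that $F$ is the inclusion of a full subcategory. Then $NB=\E(F-,B)$ is a restriction sheaf, with the restriction operation of $\E$, and $(NB)_A=\Gamma_AB$. The functor $N\colon\E\to\rSh(\X)$ preserves total maps. It preserves total colimits by (2) and Proposition~\ref{colim}(2).

The maps $\lambda\colon P\to NLP$ are natural in $P\in\PP^\kappa\X$ and invertible at representables. Since $NL$ preserves total colimits, the class of $P$ at which they are invertible is closed. So they are all invertible. The bijections
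\[
\E(LP,LQ)\cong\Nat(P,NLQ)\cong\Nat(P,Q)
\]
send $L\alpha$ to $\alpha$, so $L$ is fully faithful.

A fully faithful restriction functor reflects total maps and restriction idempotents. As $L$ is also cocontinuous, its essential image is closed. It contains $\X$, so (3) implies that $L$ is an equivalence.

Suppose instead that $\X$ is small and (3$'$) holds. For $B\in\E$ we have $NB\in\PP^\kappa\X$ by Lemma~\ref{small}. Let $h\colon LNB\to B$ be the map with $h\lambda(x)=x$ for all $x\colon A\to B$ with $A\in\X$. It is total by Lemma~\ref{total}, since $\ov{\lambda(x)}=\ov x$. As $Nh\circ\lambda=1$, the map $Nh$ is invertible. By (3$'$), $h$ is invertible. So $L$ is essentially surjective.

For the last assertion of the theorem, take $\X$ to be the full subcategory of locally tiny objects.
\end{proof}

\section{Locally tiny objects and Morita equivalence}

\begin{lem}\label{locret}
Let $\GG$ be a class of objects in a cocomplete $\kappa$-join restriction category.
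\begin{enumerate}
\item Every local retract of $\GG$ lies in $\langle\GG\rangle$, and is a gluing of a $\kappa$-atlas of retracts of objects of $\GG$.
\item Every locally tiny object of $\langle\GG\rangle$ is a local retract of $\GG$.
\item If the objects of $\GG$ are locally tiny, so is every local retract of $\GG$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $1_B=\bigvee s_ir_i$, where $s_i$ has domain $A_i\in\GG$. Each $d_i=s_ir_i\le1$ is a restriction idempotent. Split it as $d_i=m_ip_i$ with $p_im_i=1_{U_i}$. Then $(p_is_i)(r_im_i)=1$, so $U_i$ is a retract of $A_i$ and lies in $\langle\GG\rangle$ by Lemma~\ref{retract}. The splitting $U_{ij}$ of $d_id_j$ is an open subobject of $U_i$, so it lies in $\langle\GG\rangle$ too. By Lemmas~\ref{joins} and~\ref{cech}, $B$ is the total colimit of the \v Cech diagram. Hence $B\in\langle\GG\rangle$.

Put $\varphi_{ji}=p_jm_i$. Then $\varphi_{ii}=1$ and $\varphi_{kj}\varphi_{ji}=p_kd_jm_i\le\varphi_{ki}$. Also $\varphi_{ij}\varphi_{ji}=p_im_i\ov{d_jm_i}=\ov{\varphi_{ji}}$. So $\varphi$ is an atlas with gluing $B$.

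(2) Let $B\in\langle\GG\rangle$ be locally tiny. Consider the objects $C$ such that every map $B\to C$ is a $\kappa$-join of maps factoring through objects of $\GG$. This class contains $\GG$. It is closed under retracts, since postcomposition preserves joins. It is closed under total colimits by (T1). So it contains $B$, and we apply this to $1_B$.

(3) Let $1_B=\bigvee s_ir_i$ as in (1), and let $\iota_k\colon D_k\to C$ be a total colimit. Given $f\colon B\to C$, use (T1) for $A_i$ to write $fs_i=\bigvee_jf_{ij}$, with each $f_{ij}$ factoring through a coprojection. Then $f=\bigvee_{i,j}f_{ij}r_i$, which is (T1) for $B$.

Now let $g,g'$ have domain $B$ and satisfy $\iota_kg=\iota_lg'$. Then $\ov g=\ov{g'}$. Use (T2) for $A_i$ to write $\ov{gs_i}=\bigvee_je_{ij}$ with $gs_ie_{ij}\sim g's_ie_{ij}$. The maps $d_{ij}=s_ie_{ij}r_i\le s_ir_i\le1$ are restriction idempotents, and precomposing with $r_i$ gives $gd_{ij}\sim g'd_{ij}$. Moreover
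\[
\textstyle\bigvee_{i,j}gd_{ij}=\bigvee_igs_ir_i=g .
\]
So the family $(\ov gd_{ij})$ has join $\ov g$ and gives (T2) for $B$.
\end{proof}

The next lemma is essentially known \cite{Gr,LinT}. We include a proof for our definitions.

\begin{lem}\label{glue}
In a $\kappa$-join restriction category, any two gluings of a $\kappa$-atlas are isomorphic. If the category is cocomplete, gluings exist.
\end{lem}

\begin{proof}
Let $(M,m_i,p_i)$ and $(M',m_i',p_i')$ be gluings, and put $u_i=m_i'p_i$. Then $\ov{u_j}=\ov{p_j}=m_jp_j$, so
\[
u_i\ov{u_j}=m_i'\varphi_{ij}p_j=m_i'p_i'u_j\le u_j .
\]
Hence $u=\bigvee u_i$ exists, and similarly $v=\bigvee m_ip_i'$ exists. We have $vu=\bigvee_{i,j}m_j\varphi_{ji}p_i=\bigvee_{i,j}m_jp_jm_ip_i=1$. By symmetry $uv=1$.

For existence, let $V_{ij}$ split $\ov{\varphi_{ji}}$. Form the total diagram $A_i\leftarrow V_{ij}\to A_j$ given by the inclusion and its composite with $\varphi_{ji}$. A cocone on it is a family $(f_i)$ with $f_j\varphi_{ji}=f_i\ov{\varphi_{ji}}$. Let $m_i\colon A_i\to M$ be the total colimit. For each $k$ the family $(\varphi_{ki})_i$ is a cocone, because
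\[
\varphi_{kj}\varphi_{ji}\le\varphi_{ki}\ov{\varphi_{ji}}=\varphi_{ki}\varphi_{ij}\varphi_{ji}\le\varphi_{kj}\varphi_{ji}.
\]
So there is a map $p_k$ with $p_km_i=\varphi_{ki}$. Now $m_kp_km_i=m_i\ov{\varphi_{ki}}=\ov{p_k}m_i$ for all $i$, so $m_kp_k=\ov{p_k}$. Since $\ov{p_i}m_i=m_i$, we have $(\bigvee_k\ov{p_k})m_i=m_i$ for all $i$. Thus $\bigvee_km_kp_k=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The representables are locally tiny and generate $\PP^\kappa\X$. So Lemma~\ref{locret} gives (1)$\Leftrightarrow$(2) and (2)$\Rightarrow$(3). Retracts and gluings are local retracts, so Lemma~\ref{locret}(3), applied twice, gives (3)$\Rightarrow$(1).

(2)$\Rightarrow$(4). Write $1_P=\bigvee d_i$, where $d_i=\hat s_ir_i$ with $s_i\in PA_i$ and $r_i\colon P\to\y A_i$. Let $F\colon\X\to\Y$ be a $\kappa$-join functor, and let $\lambda\colon P\to\Y(F-,C)$ satisfy (b) of Definition~\ref{real}. We claim that $\lambda$ is a realisation if and only if there are maps $\rho_i\colon C\to FA_i$ with
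\begin{equation}\label{abs}
\rho_i\lambda(x)=F(r_ix)\ \text{ for all }x,\qquad\textstyle\bigvee_i\lambda(s_i)\rho_i=1_C .
\end{equation}
These equations and (b) are preserved by $\kappa$-join functors, so the claim gives (4).

If $\lambda$ is a realisation, the first equation defines $\rho_i=Lr_i$. Then $\lambda(s_i)\rho_i=Ld_i$, and the second equation follows from Lemma~\ref{jfun}(3).

Conversely, assume \eqref{abs}. Every $h\colon C\to B$ equals $\bigvee h\lambda(s_i)\rho_i$, so the $\lambda(x)$ are jointly epic. Given $\alpha\colon P\to\Y(F-,B)$, put $h_i=\alpha(s_i)\rho_i$. Then
\[
h_i\lambda(x)=\alpha(d_ix)=\alpha(x)\,F\ov{d_ix}\le\alpha(x).
\]
So $h_i\ov{h_j}\lambda(x)=h_i\lambda(x)\,\ov{h_j\lambda(x)}$ is symmetric in $i$ and $j$, and the $h_i$ are compatible. Their join $h$ satisfies
\[
\textstyle h\lambda(x)=\alpha(x)\,F(\bigvee_i\ov{d_ix})=\alpha(x)\,F\ov x=\alpha(x).
\]
Hence (a) holds, and the claim is proved.

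(4)$\Rightarrow$(2). The category $\Y=\PP^\kappa\X$ is locally small, so Theorem~\ref{B} gives its free cocompletion $\y'\colon\Y\to\PP^\kappa\Y$. By the Yoneda lemma, $P$ is a $\y$-realisation of itself. By (4), $\y'P$ is a $\y'\y$-realisation of $P$. So $\y'P\cong LP$, where $L$ is the cocontinuous extension of $\y'\y$. It follows that $\y'P$ lies in the least closed class containing the objects $\y'\y A$. It is locally tiny by Lemma~\ref{reptiny}, so it is a local retract of these objects by Lemma~\ref{locret}(2). Since $\y'$ is a fully faithful restriction functor, (2) follows.

It remains to prove the last assertion. In $\PP^\kappa\X$ all idempotents split, by Proposition~\ref{colim} and Lemma~\ref{retract}, and gluings exist by Lemma~\ref{glue}. By Lemma~\ref{locret}(3), $\QQ^\kappa\X$ is closed under both constructions. This proves necessity. Conversely, suppose that $\X$ has split idempotents and gluings. Then retracts of representables are representable. By (3), each $P\in\QQ^\kappa\X$ is a gluing of the image of an atlas in $\X$. If $M$ is a gluing of that atlas in $\X$, then $\y M$ is a gluing of its image. So $P\cong\y M$ by Lemma~\ref{glue}.
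\end{proof}

\begin{proof}[Proof of Theorem~\ref{Mor}]
(1)$\Rightarrow$(2). Equivalences of restriction categories preserve and reflect local tininess.

(2)$\Rightarrow$(3). Take $\Z=\QQ^\kappa\X\simeq\QQ^\kappa\Y$ and use Theorem~\ref{D}.

(3)$\Rightarrow$(1). The composite $\X\to\Z\to\PP^\kappa\Z$ is a fully faithful restriction functor, so it preserves joins. Its values are locally tiny by Lemma~\ref{reptiny}. By Lemma~\ref{locret}(1), their closure contains all representables, so they generate. Theorem~\ref{C} gives $\PP^\kappa\X\simeq\PP^\kappa\Z$. Similarly $\PP^\kappa\Y\simeq\PP^\kappa\Z$.
\end{proof}

\section{Examples}

In this section $\kappa=\infty$.

\begin{ex}[Smallness cannot simply be deleted from Lin's theorem]\label{ex:large}
Let $\X$ have a large set $S$ of objects, with $\X(A,A)=\{0,1\}$ and $\X(A,B)=\{0\}$ for $A\ne B$, and with $\ov0=0$. A join restriction presheaf has exactly one element of restriction $0$ at each object. So the category of all of them is equivalent to $\mathbf{Set}_p^{\,S}$, where $\mathbf{Set}_p$ is the category of sets and partial functions. This is not locally small, so it is not the free cocompletion. The free cocompletion consists of the families that are empty outside a small subset of $S$.
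\end{ex}

\begin{ex}[A cocomplete join restriction category that is not free]
Let $\mathbf{Top}_p$ be the category of spaces and continuous maps with open domain. Let $B_\bot$ be $B$ with one extra point, whose only neighbourhood is the whole space. Then $\mathbf{Top}_p(A,B)\cong\mathbf{Top}(A,B_\bot)$, so colimits of spaces are total colimits and $\mathbf{Top}_p$ is cocomplete. We show that every locally tiny space $A$ is discrete.

The chain $\{0<1<2\}$, with the up-sets open, is the pushout of its subspaces $\{0,1\}$ and $\{1,2\}$ along $\{1\}$. For $W\subseteq A$ open, the map equal to $2$ on $W$ and $0$ elsewhere is continuous. By (T1) it is locally constant. So every open subset of $A$ is closed, and $A$ is a disjoint union of indiscrete open subspaces.

The indiscrete space $\{0,1\}$ is the pushout of its two Sierpi\'nski topologies along the discrete one. By (T1), every function $A\to\{0,1\}$ is locally continuous for one of these three $T_0$ topologies. It is therefore constant on indiscrete subspaces. So these are singletons, and $A$ is discrete.

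The discrete spaces form a closed class. By Theorem~\ref{C}, $\mathbf{Top}_p$ is not the free cocompletion of any join restriction category, small or large.
\end{ex}

\begin{ex}[Manifolds]
Let $\X$ consist of the spaces $\mathbb R^n$ and smooth maps with open domain. Let $\mathbf{Man}_p$ consist of smooth manifolds and such maps, with no separation or countability condition and with dimension only locally constant. Atlases in $\mathbf{Man}_p$ have gluings. An idempotent restricts to a total idempotent on its domain, and the image of a smooth idempotent is a submanifold \cite[\S1]{KMS} (a local statement). So all idempotents split. Every manifold is a local retract of Euclidean spaces, so Theorems~\ref{D} and~\ref{Mor} give
\[
\QQ^\infty\X\simeq\QQ^\infty\mathbf{Man}_p\simeq\mathbf{Man}_p .
\]
Thus the smooth manifolds are exactly the locally tiny objects of $\PSh_{jr}(\X)$. This description makes no reference to the chosen local models.
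\end{ex}

\begin{ex}[One object suffices]
Let $\X$ be a small join restriction category. In $\PSh_{jr}(\X)$, let $G$ be the gluing of all the representables, with $\varphi_{ji}$ the empty join for $i\ne j$. Then $G$ is locally tiny, and every representable is a retract of $G$. By Lemma~\ref{retract} and Theorem~\ref{C},
\[
\PSh_{jr}(\X)\simeq\PSh_{jr}(\operatorname{End}G).
\]
So, up to equivalence, the categories in Lin's theorem are exactly the cocomplete join restriction categories generated by a single locally tiny object.
\end{ex}

\begin{thebibliography}{99}

\bibitem{AM} N.~Arkor and D.~McDermott, \emph{Presheaves and cocompletions in formal category theory}, arXiv:2604.22370 (2026).

\bibitem{Bu} M.~Bunge, \emph{Relative functor categories and categories of algebras}, J. Algebra 11 (1969), 64--101.

\bibitem{CG} J.~R.~B.~Cockett and R.~Garner, \emph{Restriction categories as enriched categories}, Theoret. Comput. Sci. 523 (2014), 37--55; arXiv:1211.6170.

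\bibitem{CL} J.~R.~B.~Cockett and S.~Lack, \emph{Restriction categories I: categories of partial maps}, Theoret. Comput. Sci. 270 (2002), 223--259.

\bibitem{GL} R.~Garner and D.~Lin, \emph{Cocompletion of restriction categories}, Theory Appl. Categ. 35 (2020), 809--844; arXiv:1610.07164.

\bibitem{Gr} M.~Grandis, \emph{Cohesive categories and manifolds}, Ann. Mat. Pura Appl. 157 (1990), 199--244.

\bibitem{Guo} X.~Guo, \emph{Products, joins, meets, and ranges in restriction categories}, PhD thesis, University of Calgary, 2012.

\bibitem{Ke} G.~M.~Kelly, \emph{Basic concepts of enriched category theory}, Cambridge University Press, 1982.

\bibitem{KMS} I.~Kol\'a\v r, P.~W.~Michor and J.~Slov\'ak, \emph{Natural operations in differential geometry}, Springer, 1993.

\bibitem{LR} M.~V.~Lawson and P.~Resende, \emph{Morita equivalence of pseudogroups}, arXiv:2011.14335 (2020).

\bibitem{Lin} D.~Lin, \emph{Presheaves over a join restriction category}, arXiv:1801.07390 (2018).

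\bibitem{LinT} D.~Lin, \emph{Restriction presheaves and restriction colimits}, PhD thesis, Macquarie University.

\bibitem{MM} S.~Mac Lane and I.~Moerdijk, \emph{Sheaves in geometry and logic}, Springer, 1992.

\bibitem{NZ} F.~Neugebauer and Q.~Zhu, \emph{Gros topoi as partially lax limits of petit topoi}, arXiv:2609.35119 (2026).

\bibitem{Sh} M.~Shulman, \emph{Exact completions and small sheaves}, Theory Appl. Categ. 27 (2012), 97--173.

\bibitem{St} R.~Street, \emph{Absolute colimits in enriched categories}, Cahiers Topologie G\'eom. Diff\'erentielle 24 (1983), 377--379.

\end{thebibliography}

\end{document}
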